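\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\fptas}{\mathsf{FPTAS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\TT}{\intercal}
\newcommand{\capa}{\operatorname{cap}}

\title{Counting and Sampling Colorings of Bipartite Expanders\\ with Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
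\maketitle

\begin{abstract}
Approximately counting the proper $q$-colorings of a bipartite graph of maximum degree $\Delta$ is NP-hard for $3\le q<\Delta$, yet the problem is tractable on random regular bipartite graphs. We show that a fixed amount of spectral expansion can replace the randomness, whatever the number of colors. There is an absolute constant $\rho>0$ such that, for all $q$ and $\Delta$, there are an $\fpras$ and an efficient sampler for the $q$-colorings of \emph{every} $\Delta$-regular bipartite graph with second eigenvalue at most $\rho\Delta$. The previous algorithm for spectral expanders, by Galanis, Goldberg, and Stewart, needs $q=O(\Delta^{1/4}/\log\Delta)$ and second eigenvalue $O(\Delta/(q^2\log\Delta))$. For $q$ up to a small constant times $\Delta$, our counting algorithm is deterministic. It uses a polymer model with signed weights, which passes the $\Delta/\log\Delta$ barrier identified by Chen, Galanis, \v{S}tefankovi\v{c}, and Vigoda. For larger $q$, including the critical case $q=\Delta$, we smooth out the hard constraints and decompose the resulting measure into rapidly mixing parts. We also show that $\rho$ cannot be taken arbitrarily close to $1$ unless $\mathrm{NP}=\mathrm{RP}$.
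\end{abstract}

\section{Introduction}

Expansion is the property behind many algorithms for spin systems in the non-uniqueness region. On an expander, a typical configuration at very low temperature is close to one of a few ground states, and the deviations can be summed by the polymer method \cite{HPR,JKP,GGS}. For colorings, this argument has required far fewer colors than the degree. This paper asks whether expansion alone makes colorings tractable for every number of colors.

Let $Z_G$ be the number of proper $q$-colorings of a graph $G$ of maximum degree $\Delta$. Jerrum \cite{Jerrum} gave efficient algorithms for approximating $Z_G$ and for sampling when $q>2\Delta$, and a long line of work has lowered this bound towards $\Delta$. For $3\le q<\Delta$, Galanis, Guo, He, \v{S}tefankovi\v{c}, and Vigoda \cite{GGHSV} proved that approximating $Z_G$ is NP-hard, even on bipartite graphs.

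Random $\Delta$-regular bipartite graphs are easier. Following \cite{JKP,LLLM}, Chen, Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{CGSV} gave an $\fpras$ on almost all such graphs for even $q\geq 4$ and $\Delta\ge100q\log q$. They also gave evidence that the usual polymer models stop working at $q=\Theta(\Delta/\log\Delta)$. Li, Liu, Wang, and Yang \cite{LLWY} recently obtained an $\fptas$ on almost all such graphs for every $q\geq 2$ and $\Delta\ge3$.

Much less is known when the graph is only assumed to be an expander. The algorithm of Galanis, Goldberg, and Stewart \cite{GGS} applies to $\Delta$-regular bipartite graphs with second adjacency eigenvalue $\lambda$ when
\[
\Delta/\lambda\ge100q^2\log(q\Delta)\qquad\text{and}\qquad\Delta\ge(10q\log(q\Delta))^4 .
\]
For the hard-core model, Narang and Perkins \cite{NP}, building on Kocurek, Oveis Gharan, and Tjowasi \cite{KOT}, covered all fugacities on sufficiently strong expanders. We are not aware of an analogous result for colorings.

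Call a $\Delta$-regular bipartite graph with $n$ vertices on each side a \emph{$\rho$-expander} if its second largest adjacency eigenvalue is at most $\rho\Delta$. As in the works above, $q$ and $\Delta$ are fixed. An $\fpras$ outputs a number in $(1\pm\eps)Z_G$ with probability at least $3/4$, in time $\mathrm{poly}(n,1/\eps)$; an $\fptas$ does so deterministically. An \emph{efficient sampler} has the same running time, and its output is within total variation distance $\eps$ of a uniform proper coloring.

\begin{theorem}\label{thm:main}
There is an absolute constant $\rho>0$ such that, for all $q\ge3$ and $\Delta\ge3$, there are an $\fpras$ and an efficient sampler for the $q$-colorings of all $\Delta$-regular bipartite $\rho$-expanders.
\end{theorem}

The theorem assumes no relation between $q$ and $\Delta$, and nothing about the parity of $q$, the girth, or the codegrees. Almost all $\Delta$-regular bipartite graphs have second eigenvalue at most $2\sqrt{\Delta-1}+o(1)$ \cite{BDH}, so we obtain the following in the setting of \cite{CGSV}.

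\begin{corollary}
For all $\Delta\ge4/\rho^2$ and $q\ge3$, there are an $\fpras$ and an efficient sampler for $q$-colorings on almost all $\Delta$-regular bipartite graphs. An eigenvalue computation certifies that the algorithms are correct on the given graph.
\end{corollary}

\begin{remark}
Our constant $\rho$ is very small, so Theorem~\ref{thm:main} has content only for $\Delta$ above an absolute constant. For random graphs of smaller degree it adds nothing to \cite{CGSV,LLWY}. The exponent in the running time depends on $q$ and $\Delta$.
\end{remark}

\section{Proof Outline}

\subsection{Preliminaries: expanders and polymer models}

Throughout, $G$ is a $\Delta$-regular bipartite $\rho$-expander with vertex set $V=L\cup R$ and biadjacency matrix $A$, and $N(B)$ is the set of neighbors of $B$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $q$ and $\Delta$. Constants named $C,C_1,C_2,\dots$ never depend on $q,\Delta,n$ or $\rho$, and $C$ may change from line to line. We assume that $n$ is large and that errors $\e^{-\Omega(n)}$ are negligible compared with $\eps$, since otherwise exhaustive enumeration takes time $\mathrm{poly}(1/\eps)$.

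We use expansion in two forms, each valid for either side. First,
\begin{equation}\label{eq:spec}
\|A^\TT x\|^2\le\frac{\Delta^2}{n}\Big(\sum_u x_u\Big)^2+\rho^2\Delta^2\|x\|^2\qquad(x\in\mathbb R^L).
\end{equation}
Second, applying this to the centered indicator of $B\subseteq L$ gives
\begin{equation}\label{eq:mix}
\#\Big\{v\in R:\ \big||N(v)\cap B|-\Delta|B|/n\big|\ge t\Delta\Big\}\le\rho^2|B|/t^2\qquad(t>0).
\end{equation}

A \emph{polymer model} on a graph $\Hc$ is a family of connected vertex sets $\gamma$ with real weights $w(\gamma)$. Two sets \emph{touch} if they intersect or are joined by an edge. The partition function $\Xi$ is the sum of $\prod w(\gamma)$ over all collections of pairwise non-touching polymers. A \emph{cluster} $\Gamma$ is a tuple of polymers that is connected under touching. Its total size is $\|\Gamma\|$, and $\phi(\Gamma)$ denotes its Ursell coefficient, which does not depend on the weights.

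\begin{lemma}[Koteck\'y--Preiss \cite{KP}; algorithm from \cite{HPR,JKP}]\label{lem:KP}
Let $a,b>0$ be fixed, and suppose that $\sum_{\gamma\text{ touching }x}|w(\gamma)|\e^{(a+b)|\gamma|}\le a$ for every vertex $x$. Then $\Xi>0$,
\[
\log\Xi=\sum_\Gamma\phi(\Gamma)\prod_{\gamma\in\Gamma}w(\gamma),
\qquad\text{and}\qquad
\sum_{\Gamma\text{ touching }x}\Big|\phi(\Gamma)\prod_{\gamma\in\Gamma}w(\gamma)\Big|\e^{b\|\Gamma\|}\le a\quad\text{for all }x.
\]
If $\Hc$ has bounded degree, and polymers can be recognized and weighed in time $\e^{O(|\gamma|)}\mathrm{poly}(|\Hc|)$, then truncating the series gives an $\fptas$ for $\Xi$.
\end{lemma}

The hypothesis passes to subfamilies of polymers. By the displayed bound, deleting all polymers that touch a set $X$ changes $\log\Xi$ by at most $a|X|$.

\subsection{Our approach: signed polymers and smoothing}

We use two algorithms, according to the size of $\Delta/q$.

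\begin{lemma}\label{lem:few}
There are absolute constants $K_0\geq 1$ and $\rho_0>0$ such that, for $q\geq3$ and $\Delta\ge K_0q$, there are an $\fptas$ and an efficient sampler for the $q$-colorings of $\Delta$-regular bipartite $\rho_0$-expanders.
\end{lemma}

In this range each color lives mostly on one side, and its occurrences on the other side are \emph{defects}. When $\Delta/q$ is a constant, defects have constant density. Grouping them by graph distance then creates a giant polymer. However, two defects with one common neighbor interact only with strength about $1/q$. We therefore join defects by random links, in the spirit of the Fortuin--Kasteleyn representation, and correct for the missing links with a signed unbiased estimator. Dense clumps of defects are summed with graph containers, an idea that goes back to \cite{KW,Sap} and was combined with polymer algorithms in \cite{JPP}. This is done in Sections~\ref{sec:polymer} and~\ref{sec:few}.

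\begin{lemma}\label{lem:many}
For every $K_0\ge1$ there is $\rho_1>0$ such that, for $\Delta/K_0\le q\le2\Delta$, there are an $\fpras$ and an efficient sampler for the $q$-colorings of $\Delta$-regular bipartite $\rho_1$-expanders.
\end{lemma}

Here we do not identify the phases. We cancel the top eigenvalue of $A$ with a quadratic penalty on the sizes of the color classes, and sum over the possible centers of the penalty. Narang and Perkins \cite{NP} used this device for the hard-core model. The additional obstacle for colorings is that a vertex can have few available colors, so that the Glauber dynamics can freeze. In Section~\ref{sec:many} we replace these rare, strong interactions by a uniformly small one, without changing the partition function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_0$ from Lemma~\ref{lem:few} and let $\rho=\min(\rho_0,\rho_1)$. Lemmas~\ref{lem:few} and~\ref{lem:many} cover $q\le2\Delta$, and \cite{Jerrum} covers $q>2\Delta$.
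\end{proof}

One might hope that any fixed spectral gap suffices. In Section~\ref{sec:hard} we deduce from \cite{GGHSV} that it does not.

\begin{lemma}\label{lem:hard}
For all $q\ge3$ and $\Delta\ge q+2$ there is $\rho'<1$ such that, unless $\mathrm{NP}=\mathrm{RP}$, there is no $\fpras$ for the $q$-colorings of $\Delta$-regular bipartite $\rho'$-expanders.
\end{lemma}

The constant $\rho'$ depends on $q$ and $\Delta$. We do not settle whether each fixed $\rho<1$ works for all $q$ once $\Delta$ is large in terms of $\rho$.

\section{Polymer models for stable instances}\label{sec:polymer}

In this section and the next, $K=\Delta/q$ exceeds a sufficiently large absolute constant, $\rho$ is a sufficiently small absolute constant, and
\[
\alpha=\tfrac1{400},\qquad C_1=24\e^{481},\qquad C_2=4C_1,\qquad\zeta=\tfrac1{96C_2}.
\]

Fix disjoint sets $S,T\subseteq[q]$. The \emph{home} colors of a vertex are $S$ on $L$ and $T$ on $R$. Its \emph{foreign} colors are $T$ on $L$ and $S$ on $R$. An \emph{instance} $\Ic$ consists of:
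\begin{itemize}
\item a set $V'\subseteq V$ and, for each $v\in V'$, a \emph{palette} $P_v$ of $s_v$ home colors;
\item a set of \emph{defects} $y=(v,c)$, with $v\in V'$ and $c$ foreign to $v$, having activities $z_y\in(0,1]$;
\item for each color $c$, a down-closed family of \emph{admissible} sets of defects of color $c$, recognizable in polynomial time.
\end{itemize}
A set $D$ of defects is admissible if each of its color classes $D_c$ is. A \emph{coloring of $\Ic$} is a proper coloring of $G[V']$ in which every vertex uses its palette or a defect, and the set $D$ of defects used is admissible. Its weight is $z^D=\prod_{y\in D}z_y$, and $Z(\Ic)$ is the total weight. A random coloring of $\Ic$ is drawn proportionally to weight.

A \emph{probe} is a pair $(v,c)$ with $v\in V'$ and $c\in P_v$. For a defect $y=(u,c)$, let $N(y)$ be the set of probes $(v,c)$ with $v\in N(u)$. For a set $Y$ of defects, let
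\[
N(Y)=\bigcup_{y\in Y}N(y),\qquad[Y]=\{\text{defects }y:\ |N(y)\setminus N(Y)|<\alpha\Delta\}.
\]
The set $[Y]$ contains $Y$ and grows with $Y$.

\begin{definition}[Stability]
An instance is \emph{stable} if
\begin{enumerate}[(S1)]
\item $s_v\ge q/12$ for all $v\in V'$;
\item every set of at most $n/(16\Delta)$ defects of one color is admissible;
\item $|[Y]|\le\zeta|N(Y)|$ for every admissible $Y$.
\end{enumerate}
\end{definition}

Taking $Y=\emptyset$ in (S3) shows that $|N(y)|\ge\alpha\Delta$ for every defect. The goal of this section is the following lemma.

\begin{lemma}\label{lem:stable}
Stable instances $\Ic$ have the following properties.
\begin{enumerate}[(a)]
\item There is an $\fptas$ for $Z(\Ic)$. With probability $1-\e^{-\Omega(n)}$, a random coloring has $|D_c|\le n/(16\Delta)$ for all $c$.
\item For every set $Y$ of defects, $\Pr[Y\subseteq D]\le z^Y(C_2/q)^{|Y|}\e^{-|N(Y)|/(8q)}$.
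\item Deleting a set $U\subseteq V'$, with admissibility unchanged, gives an instance of total weight at most $2(25/q)^{|U|}Z(\Ic)$.
\end{enumerate}
\end{lemma}

\subsection{The signed weights}

Fix a set $D$ of defects. Let $b_v$ be the number of probes of $N(D)$ at $v$. A vertex without a defect can then be colored in $s_v-b_v$ ways, independently of the other vertices.

Put $\tau=24/q$, so that $s_v\tau\ge2$. For a probe $p$, let $d_p=|\{y\in D:p\in N(y)\}|$. Form a random set $O\subseteq N(D)$ by including each $p$ independently with probability $\pi_p=1-\e^{-\tau d_p}$. Its law is
\[
\mathbb P_D(O)=\prod_{y\in D}\e^{-\tau|N(y)|}\prod_{p\in O}(\e^{\tau d_p}-1).
\]
Define
\[
X_v=1-\sum_{p\in O\text{ at }v}\frac1{s_v\pi_p},\qquad\overline X_v=\frac{1+X_v^2}2\ge\max\big(|X_v|,\tfrac12\big).
\]
Writing $t=b_v/s_v\in[0,1]$, we have $\E X_v=1-t$ and $\operatorname{Var}X_v\le b_v/(s_v^2\tau)\le t/2$. Hence
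\begin{equation}\label{eq:gain}
\E\overline X_v\le\frac{1+(1-t)^2+t/2}{2}\le1-\frac t4\le\e^{-b_v/(4q)}.
\end{equation}

A \emph{configuration} is a set $\Lambda=D\cup O$ with $O\subseteq N(D)$; it is admissible if $D$ is. Let $f_v$ equal $X_v$, $1/s_v$ or $0$ according as $D$ has zero, one or several defects at $v$. Put
\[
W(\Lambda)=z^D\,\mathbb P_D(O)\prod_vf_v,\qquad
\overline W(\Lambda)=z^D\Big(\frac{24}q\Big)^{|D|}\mathbb P_D(O)\prod_v\overline X_v,\qquad
\widehat W(\Lambda)=\overline W(\Lambda)\e^{|\Lambda|/K}.
\]
Then $|W|\le\overline W$ by (S1). Since the $X_v$ are independent,
\begin{equation}\label{eq:rep}
Z(\Ic)=\Big(\prod_{v\in V'}s_v\Big)\sum_{\Lambda\text{ admissible}}W(\Lambda).
\end{equation}

Call probes and defects \emph{elements}. Let $\Hc$ join distinct elements $(u,c)$ and $(v,c')$ when $u=v$, or when $c=c'$ and $u\in N(v)$. Closed neighborhoods in $\Hc$ have size at most $\Delta+q\le2\Delta$. The elements of $\Lambda$ at a vertex $v$ lie in one component of $\Hc[\Lambda]$, which also contains the defects counted by $d_p$ for each $p\in O$ at $v$. If $\Lambda$ has no element at $v$, then $f_v=\overline X_v=1$. So all three weights are multiplicative over components. Our \emph{polymers} are the nonempty connected admissible configurations, with weight $W$.

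\begin{lemma}\label{lem:weights}
In a stable instance the following hold.
\begin{enumerate}[(i)]
\item For a set $Y$ of defects, the sum of $\widehat W(\Lambda)$ over admissible $\Lambda\supseteq Y$ all of whose components meet $Y$ is at most $2z^Y(C_1/q)^{|Y|}\e^{-|N(Y)|/(8q)}$.
\item For each element $x$, the sum of $\widehat W(\gamma)$ over polymers $\gamma\ni x$ is at most $\eta:=1/(K^2\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: independent grains.} For fixed $D$, the measure $\mathbb P_D(O)\prod_v\overline X_v$ has total mass at most $\e^{-|N(D)|/(4q)}$ by \eqref{eq:gain}. Adding a probe $p$ at $v$ to $O$ changes $X_v$ by
\[
\frac1{s_v\pi_p}\le\frac1{s_v}+\frac1{s_v\tau}\le\frac32 .
\]
As $\log(1+x^2)$ is $1$-Lipschitz, this multiplies $\overline X_v$ by less than $5$. So, under the normalized measure, the odds of $p\in O$ given the rest of $O$ are at most $5(\e^{\tau d_p}-1)\le\e^{5\tau d_p}-1$. Therefore $O$ is stochastically dominated by $\bigcup_{y\in D}O_y$, where each $O_y$ contains each probe of $N(y)$ independently with probability $1-\e^{-5\tau}\le120/q$. The factor $\e^{|\Lambda|/K}$ and the conditions in (i) and (ii) are increasing in $O$, so we may replace $O$ by this union.

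Call $g=\{y\}\cup O_y$ a \emph{grain} with center $y$, and give it mass $m(g)=(24z_y/q)\Pr[O_y]\,\e^{2|g|/K}$. Since $\e^{2/K}-1\le4/K$, the grains with center $y$ have total mass at most
\[
\frac{24z_y}q\,\e^{2/K}\exp\Big(\Delta\cdot\frac{120}q\cdot\frac4K\Big)\le\frac{C_1z_y}q .
\]
Requiring a given probe to be in $O_y$ multiplies this bound by $C/q$, and a probe lies in $N(y)$ for at most $\Delta$ defects $y$. So the grains containing a given element have mass at most $CK/q$, and those touching it have mass at most $CK^2$.

The sum in (i) is now at most the sum of
\begin{equation}\label{eq:grains}
\e^{-\ell/K}\,\e^{-|N(D)|/(4q)}\prod_gm(g),\qquad\text{where }\ell=\sum_g|g|.
\end{equation}
Here we sum over families of grains whose centers are distinct and form an admissible set $D\supseteq Y$, such that every component of their union meets $Y$.

\emph{Step 2: exploration.} Given such a family, let $F_0=Y$. At stage $i\ge0$, reveal all remaining grains with center in $[F_i]$, and append their elements to a list in a fixed order. If an unrevealed grain remains, then some unrevealed grain touches a listed element. Let $j_{i+1}$ be the first position in the list that is touched by an unrevealed grain, and let $g_{i+1}$ be the first such grain. Add its center to $F_i$ to obtain $F_{i+1}$.

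Suppose the last stage is $k$. Then $j_1\le\dots\le j_k\le\ell$. Each added center lies outside the current $[F_i]$, so $|N(F_k)|\ge|N(Y)|+k\alpha\Delta$. Applying (S3) to $F_k$, we get
\[
\e^{-|N(D)|/(4q)}\le\e^{-|N(Y)|/(8q)}\,\e^{-k\alpha K/8}\prod_{i=0}^k\e^{-C_1n_i/q},
\]
where $n_0=|[F_0]|$ and $n_i=|[F_i]\setminus[F_{i-1}]|$ for $i\geq1$.

Fix the \emph{root} grains (those centered in $Y$), the number $k$, and the positions $j_1,\dots,j_k$. We sum \eqref{eq:grains} over the other grains, from the last stage to the first. Apart from $g_i$ or the roots, the grains revealed at stage $i$ contribute at most $(1+C_1/q)^{n_i}$, which is cancelled by $\e^{-C_1n_i/q}$. The grain $g_i$ touches an element determined by $j_i$ and the earlier stages, so it contributes at most $CK^2$. Finally,
\[
\sum_{j_1\le\dots\le j_k}\e^{-j_k/K}\le(1-\e^{-1/K})^{-k}\le(2K)^k .
\]
The whole sum is therefore at most the total mass of the choices of roots, multiplied by
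\[
\e^{-|N(Y)|/(8q)}\sum_{k\ge0}\big(CK^3\e^{-\alpha K/8}\big)^k\le2\e^{-|N(Y)|/(8q)}.
\]
This proves (i). For (ii), take as the single root a grain containing $x$. Its center has $|N(y)|\ge\alpha\Delta$, so the sum is at most $(CK/q)\e^{-\alpha K/8}\le\eta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}

Put $\kappa=1/(2K)$. Since $2\Delta\eta\le\kappa$, Lemma~\ref{lem:KP} applies with $a=b=\kappa$ and gives an $\fptas$ for the polymer partition function $\Xi$. Note that $\Xi$ sums $W$ over configurations whose components are \emph{separately} admissible. All sums below are over such configurations.

For a set $\Ec$ of elements, let $\Lambda_\Ec$ be the union of the components of $\Lambda$ that meet $\Ec$. As $\Lambda_0$ ranges over the possible values of $\Lambda_\Ec$, we have
\begin{equation}\label{eq:rooted}
0<\sum_{\Lambda:\,\Lambda_\Ec=\Lambda_0}W(\Lambda\setminus\Lambda_0)\le\Xi\,\e^{\kappa|\Lambda_0|+\eta|\Ec|},
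\qquad\quad\sum_{\Lambda_0}\widehat W(\Lambda_0)\le\e^{\eta|\Ec|}.
\end{equation}
The second bound follows from Lemma~\ref{lem:weights}(ii). The first sum is the partition function of the polymers that avoid $\Ec$ and do not touch $\Lambda_0$. Deleting the polymers that touch $\Lambda_0$ costs a factor at most $\e^{\kappa|\Lambda_0|}$. Deleting a single polymer $\gamma$ from a family with partition function $\Xi'$ multiplies it by
\[
1-W(\gamma)\,\Xi''/\Xi'\le\exp\big(|W(\gamma)|\e^{\kappa|\gamma|}\big),
\]
where $\Xi''$ omits all polymers touching $\gamma$. Doing this for each $\gamma$ meeting $\Ec$ proves the first bound.

For a set $Q$ of colors, let $\chi_Q$ indicate that $D_c$ is inadmissible for every $c\in Q$. Then
\[
\one[\Lambda\text{ admissible}]=\sum_Q(-1)^{|Q|}\chi_Q .
\]
Let $\Ec_Q$ be the set of defects with colors in $Q$, so that $|\Ec_Q|\le|Q|n$. If $\Ec\supseteq\Ec_Q$, then $\chi_Q$ depends only on $\Lambda_\Ec$, and (S2) gives
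\[
\chi_Q\le\exp\big(\kappa|\Lambda_\Ec|-\kappa|Q|n/(16\Delta)\big).
\]
Put $r=\exp(2\eta n-\kappa n/(16\Delta))=\e^{-\Omega(n)}$. In each part we insert the sum over $Q$ into \eqref{eq:rep} and bound its terms by \eqref{eq:rooted}.

(a) The term $Q=\emptyset$ is $\Xi$. Taking $\Ec=\Ec_Q$, every other term has absolute value at most $\Xi r^{|Q|}$. Hence $Z(\Ic)=(1\pm\e^{-\Omega(n)})\,\Xi\prod_vs_v$. The same calculation, with ``$D_c$ is inadmissible'' replaced by ``$|D_c|>n/(16\Delta)$'' in $\chi_Q$, gives the same estimate for the weight of colorings in which every $|D_c|$ is at most $n/(16\Delta)$.

(b) Assume $Y\ne\emptyset$. Insert also the indicator that $Y\subseteq\Lambda$ and $\Lambda_Y$ is admissible, and take $\Ec=Y\cup\Ec_Q$. Split $\Lambda_\Ec$ into $\Lambda_Y$ and its other components, which meet $\Ec_Q$. The term $Q$ is then at most $\Xi r^{|Q|}\e^{\eta|Y|}$ times the bound of Lemma~\ref{lem:weights}(i). Sum over $Q$, divide by the estimate in (a), and use $3\e^{\eta|Y|}\le4^{|Y|}$.

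(c) Formula \eqref{eq:rep} gives the new total weight if, for $v\in U$, we omit the factor $s_v$ and replace $f_v$ by the indicator that there is no defect at $v$. This indicator is at most $2\overline X_v$, and only components with an element at $U$ are affected. Let $\Ec$ consist of $\Ec_Q$ and the at most $q|U|$ elements at $U$. The term $Q$ is at most $\Xi r^{|Q|}(2\e^{2\eta q})^{|U|}$. Since $1/s_v\le12/q$ and $24\e^{2\eta q}\le25$, the claim follows. \qed

\section{Algorithms from stability: Proof of Lemma~\ref{lem:few}}\label{sec:few}

\subsection{Dominant phases and counting}

Put $\delta=2\alpha=1/200$. A vertex set $I$ is \emph{left-light} if $|N(I\cap L)|\le(1-\delta)n$, and \emph{right-light} if $|N(I\cap R)|\le(1-\delta)n$. We apply these terms to a color through its color class.

Let $\Ic_{S,T}$ be the instance with $V'=V$, full palettes, and all defects at activity $1$, in which $D_c$ is admissible when $|N(D_c)|\le(1-\delta)n$. Its colorings are the proper colorings from $S\cup T$ in which the colors of $S$ are right-light and those of $T$ are left-light.

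If $|S|,|T|\ge q/6$, this instance is stable. Conditions (S1) and (S2) are immediate, and (S3) can be checked one color at a time. A defect of color $c$ in $[Y]$ has more than $(1-\alpha)\Delta$ neighbors in $N(Y_c)$, a set of density at most $1-2\alpha$. By \eqref{eq:mix}, there are at most $(\rho/\alpha)^2|N(Y_c)|$ such defects.

The $\fptas$ now follows from Lemma~\ref{lem:stable}(a) and the next lemma, because a coloring belongs to at most $2^q$ of the instances in question.

\begin{lemma}\label{lem:phases}
All but an $\e^{-\Omega(n)}$ fraction of the proper colorings of $G$ are colorings of exactly one instance $\Ic_{S,[q]\setminus S}$ with $q/6\le|S|\le5q/6$.
\end{lemma}

\begin{proof}
We exclude three kinds of colorings. Every other coloring belongs to exactly one instance, namely the one where $S$ is its set of right-light colors.

\emph{Some color is light on both sides.} Condition on a coloring of $L$ in which $c$ is left-light. There is a set $B\subseteq R$ of at least $\delta n$ vertices, each of which receives $c$ independently with probability at least $1/q$. By \eqref{eq:mix}, all but $(\rho/\alpha)^2n$ vertices of $L$ have at least $\alpha\Delta$ neighbors in $B$. So the expected number of vertices of $L$ with no neighbor colored $c$ is at most
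\[
\big((\rho/\alpha)^2+\e^{-\alpha K}\big)n\le\delta n/2 .
\]
By the bounded differences inequality, $c$ is right-light with probability $\e^{-\Omega(n)}$.

\emph{Fewer than $q/6$ colors are left-light, or fewer than $q/6$ are right-light.} In the first case, given the coloring of $L$, the vertices of $R$ have on average at most $q/6+\delta q\le q/5$ available colors. By the AM--GM inequality there are at most $(q^2/5)^n$ such colorings. On the other hand, $Z_G\ge(\lfloor q/2\rfloor\lceil q/2\rceil)^n\ge(2q^2/9)^n$. The second case is symmetric.

\emph{Some color is light on neither side.} Put $t=25/q$, and let $\mathcal B$ be the family of independent sets that are light on neither side. We claim that
\begin{equation}\label{eq:dead}
\sum_{I\in\mathcal B}t^{|I|}\le\e^{n/(2q)} .
\end{equation}
Given $I\in\mathcal B$, build $F\subseteq I\cap L$ greedily, adding a vertex as long as one has at least $\alpha\Delta$ neighbors outside $N(F)$. Then $|F|\le n/(\alpha\Delta)$. If $|N(F)|\le(1-\delta)n$, then \eqref{eq:mix} confines $I\cap L$ to a set of size at most $(\rho/\alpha)^2n\le\delta n$ determined by $F$. Otherwise $I\cap R$ is confined to $R\setminus N(F)$, which has size less than $\delta n$. Once one side of $I$ is chosen, the other lies among its fewer than $\delta n$ non-neighbors. Hence the sum in \eqref{eq:dead} is at most
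\[
\e^{2\delta tn}\sum_{|F|\le n/(\alpha\Delta)}t^{|F|}\le\e^{2\delta tn}\,\delta^{-n/(\alpha\Delta)}(1+\delta t)^n
\le\exp\Big(\frac nq\Big(\frac38+\frac{\log(1/\delta)}{\alpha K}\Big)\Big),
\]
which proves the claim.

Now fix a partition $(S,T,X)$ of $[q]$ with $|S|,|T|\ge q/6$ and $X\neq\emptyset$. Consider the colorings whose right-light, left-light and remaining colors are $S$, $T$ and $X$. Choose the color classes of $X$ first and apply Lemma~\ref{lem:stable}(c) to their union. By \eqref{eq:dead}, there are at most $2\e^{|X|n/(2q)}Z(\Ic_{S,T})$ such colorings.

For a coloring of $L$ from $S\cup T$, allowing the colors of $X$ on $R$ multiplies the number of choices at each vertex by at least $q/(q-|X|)$. Thus $Z(\Ic_{S,T})\le(1-|X|/q)^nZ_G$. The colorings in question therefore number at most $2\e^{-n/(2q)}Z_G$, and there are at most $3^q$ partitions.
\end{proof}

\subsection{Sampling}

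The polymer weights are signed, so we cannot sample polymers. Instead we expose a random coloring in short rounds, each of which ends in a stable instance.

Choose $S$ as in Lemma~\ref{lem:phases}, with probability proportional to an estimate of $Z(\Ic_{S,[q]\setminus S})$. By Lemma~\ref{lem:stable}(a), it suffices to sample uniformly among the colorings of this instance that have $|D_c|\le n/(8\Delta)$ for all $c$. Give each defect used by this random coloring an independent uniform label in $[M]$, where $M=q\Delta$. A \emph{token} is a defect together with a label. We ask queries of two kinds: whether a token is present, and what the color of a vertex is. A vertex becomes \emph{pinned} when an answer gives its color.

After any sequence of answers, the conditional law is that of the following instance.
\begin{itemize}
\item $V'$ is the set of unpinned vertices, and $P_v$ consists of the home colors not used by pinned neighbors of $v$.
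\item $z_y$ is the fraction of the tokens of $y$ not yet excluded by a negative answer or by a pinned vertex. Defects with $z_y=0$ are dropped.
\item $D_c$ is admissible if $|D_c|$ plus the number of pinned defects of color $c$ is at most $n/(8\Delta)$.
\end{itemize}
Let $\omega_v=\min(1,\max(0,12s_v/q-1))$ for $v\in V'$, and let $\omega_v=0$ for pinned $v$. For $y=(u,c)$, define
\[
\capa(y)=\min\Big\{\omega_u,\ \max\Big(0,\ \frac2\Delta\sum_{(v,c)\in N(y)}\omega_v-1\Big)\Big\}.
\]
The caps are multiples of $1/M$, start at $1$, and never increase. A \emph{round} consists of three steps, with all choices made by a fixed rule.
\begin{enumerate}
\item Query a remaining token.
\item While some $y$ has $z_y>\capa(y)$, query a remaining token of $y$.
\item Query the color of every $v\in V'$ with $\omega_v=0$.
\end{enumerate}
The vertices in step 3 have no tokens left, so they receive home colors. This changes no other palette and no cap.

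\emph{Each round ends in a stable instance}, provided that at most $n/(16\Delta)$ defects of each color have been pinned. Indeed, (S1) holds by step 3, and (S2) is immediate. Every remaining defect has a positive cap, so $|N(y)|>\Delta/2$. If $Y$ is admissible, then $|N(Y_c)|\le n/8$, while each defect of color $c$ in $[Y]$ has more than $(1/2-\alpha)\Delta$ neighbors in $N(Y_c)$. So \eqref{eq:mix} with $t=1/4$ gives $|[Y]|\le16\rho^2|N(Y)|$, which implies (S3).

\begin{lemma}\label{lem:round}
A round that starts from a stable instance finds $k$ or more present tokens with probability at most $2^{-k}$. A round that finds fewer than $k$ makes $O(k)$ queries.
\end{lemma}

\begin{proof}
We take $N(\cdot)$ and $[\cdot]$ in the instance at the start of the round, where $z_y\le\capa(y)$ for all $y$. The total decrease of the caps is at most the decrease of $\sum_v(q\omega_v+2s_v\omega_v)$. Removing one color from a palette lowers this sum by at most $12+2\cdot13=38$, and pinning a vertex lowers it by at most $3q$. The number of queries to $y$ in step 2 is at most $M$ times the decrease of $\capa(y)$. So, while the set of defects found is $Y$, the number of token queries made is at most
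\begin{equation}\label{eq:queries}
1+M\big(38|N(Y)|+3q|Y|\big).
\end{equation}
Step 3 makes at most $\Delta|Y|$ queries. This proves the second assertion.

Consider a possible sequence of answers that ends with the $k$th positive one, and let $Y$ be the set of defects found. By Lemma~\ref{lem:stable}(b), its probability is at most
\begin{equation}\label{eq:transcript}
(o/4)^k\,\e^{-|N(Y)|/(8q)},\qquad\text{where }o=\frac{4C_2}{qM}.
\end{equation}
We compare this with an artificial way of answering the queries. Let $\beta=1/(4000C_2)$. When $Y'$ has been found so far, answer yes with odds $o$ if the queried defect is in $[Y']$, and with odds $\beta o$ otherwise.

Our sequence contains at most $M|[Y]|$ queries of the first type, and at most $|N(Y)|/(\alpha\Delta)$ positive answers of the second type. By \eqref{eq:queries}, its artificial probability is at least
\[
o^k\,\beta^{|N(Y)|/(\alpha\Delta)}\exp\Big(-oM|[Y]|-38\beta oM|N(Y)|-\beta o(1+3qMk)\Big).
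\]
Each of $\log(1/\beta)|N(Y)|/(\alpha\Delta)$, $oM|[Y]|$ and $38\beta oM|N(Y)|$ is at most $|N(Y)|/(24q)$. This uses, respectively, that $K$ is large, (S3), and the choice of $\beta$. Also $\beta o(1+3qMk)\le k\log2$. So the artificial probability is at least $2^k$ times \eqref{eq:transcript}. The artificial probabilities of these sequences sum to at most $1$, which completes the proof.
\end{proof}

There are at most $nqM$ rounds. Take $k=\lceil\log_2(10nqM/\eps)\rceil$. To simulate a round from an instance $\Ic$, list the outcomes that find fewer than $k$ tokens and leave at most $n/(16\Delta)$ pinned defects of each color. There are $q^{O(k)}=\mathrm{poly}(n/\eps)$ of them. An outcome that finds $j$ tokens and ends in $\Ic'$ has probability $M^{-j}Z(\Ic')/Z(\Ic)$. Since $\Ic'$ is stable, we can estimate each $M^{-j}Z(\Ic')$ with relative error $\eps/(10nqM)$ and choose an outcome proportionally.

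By Lemmas~\ref{lem:round} and~\ref{lem:stable}(a), the exact process meets an unlisted outcome with probability at most $\eps/10+\e^{-\Omega(n)}$. When no tokens remain, we color the unpinned vertices independently and uniformly from their palettes. The total variation error is at most $\eps$, which proves Lemma~\ref{lem:few}. \qed

\section{Algorithms from smoothing: Proof of Lemma~\ref{lem:many}}\label{sec:many}

In this section $\Delta/K_0\le q\le2\Delta$, the constants $C,C_3,C_4$ may depend on $K_0$, and $\rho$ is sufficiently small in terms of $K_0$. Applying \eqref{eq:spec} to the indicator of a set $B$ of at most $\Delta$ vertices on one side gives, for large $n$,
\begin{equation}\label{eq:codeg}
\sum_w|N(w)\cap B|^2\le2\rho^2\Delta^2|B|\le2\rho^2\Delta^3 .
\end{equation}
The case $|B|=1$ shows that $\Delta\ge1/(2\rho^2)$. So $q$ and $\Delta$ are large, and $q^{-1/2}\le C\rho$.

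For a partial or full assignment $\sigma$ of colors to $L$ and a vertex $v\in R$, let $m_v(\sigma)$ be the number of colors missing from $N(v)$. Put
\[
a_1=\tfrac14\,4^{-K_0},\qquad a_0=\tfrac12\,a_14^{-K_0/a_1},\qquad p_0=\Delta^{-100}.
\]
An assignment $\xi$ on $L\setminus U$ is \emph{safe} if $m_v(\xi)\ge a_1q$ for all $v\in R$. We will give an $\fpras$ for
\[
Z^\xi=\sum_{\sigma\text{ extending }\xi}\ \prod_{v\in R}m_v(\sigma)
\]
for every safe $\xi$. The empty assignment gives $Z_G$.

\subsection{Removing the hard constraints}

Let $g(m)=\log m$ for $m\ge a_0q$. For $m<a_0q$, let $g$ be the second-order Taylor polynomial of $\log$ at $a_0q$. Then $\e^{g(m)}\ge m$. On $[-2,q]$ we have $0\le g'\le C/q$ and $|g''|\le C/q^2$, and $g''$ is $(C/q^3)$-Lipschitz.

Let $H_0=\sum_{v\in R}g(m_v)$, and let $\mu\propto\e^{H_0}$ on $[q]^L$. Put $\varphi_v=1-m_v\e^{-g(m_v)}\in[0,1]$. Then
\[
\prod_vm_v=\e^{H_0}\prod_v(1-\varphi_v),
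\]
and $\varphi_v=0$ whenever $m_v\ge a_0q$.

\begin{lemma}\label{lem:rare}
Let $v\in R$ and $B\subseteq N(v)$. Condition $\mu$ on any assignment of $L\setminus B$ under which $m\ge a_1q$ colors are missing from $N(v)\setminus B$. Then $m_v<\frac12m4^{-\Delta/m}$ with probability at most $p_0$.

In particular, $\varphi_v\ne0$ with probability at most $p_0$. If $B=N(v)$, then $m_v<2a_1q$ with probability at most $p_0$.
\end{lemma}

\begin{proof}
Order $B$. For $w\in R$, let $d_w=|N(w)\cap B|$, and let $M_w$ be the set of colors missing from $N(w)\setminus B$. Let $\ell_w$ count the vertices of $N(w)\cap B$ with a color in $M_w$. Let $r_w$ count those among them that repeat the color of an earlier vertex of $N(w)\cap B$. Then $m_w=|M_w|-\ell_w+r_w$. By Taylor's theorem and \eqref{eq:codeg}, $H_0$ differs from
\[
\sum_wg(|M_w|)-\sum_wg'(|M_w|)\,\ell_w+X,\qquad\text{where }X=\sum_wg'(|M_w|)\,r_w\ge0,
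\]
by at most $C\sum_wd_w^2/q^2\le C\rho^2q$.

The term involving the $\ell_w$ defines a product measure $\pi$ on $[q]^B$, with marginals $\pi_u(c)\le C/q\le1/2$. Our conditional law has density at most $\e^{X+C\rho^2q}$ with respect to $\pi$.

Write $X=\sum_{u\in B}X_u$, where $X_u$ collects the repetitions made by $u$. Then $0\le X_u\le C$. Under $\pi$, its mean given the earlier colors is at most $Cq^{-2}\sum_{w\in N(u)}d_w$. Hence
\[
\E_\pi\e^{2X}\le\exp\Big(C\sum_wd_w^2/q^2\Big)\le\e^{C\rho^2q}.
\]
Using $1-x\ge4^{-x}$ on $[0,1/2]$ and convexity, we also have
\[
\E_\pi m_v=\sum_{c\in M_v}\prod_{u\in B}(1-\pi_u(c))\ge m4^{-\Delta/m}\ge2a_0q.
\]
By bounded differences, the event in the lemma has $\pi$-probability at most $\exp(-2a_0^2q^2/\Delta)$. By Cauchy--Schwarz, its probability under the conditional law is at most $\exp(C\rho^2q-a_0^2q/K_0)\le p_0$.
\end{proof}

The next lemma averages these rare events into an interaction that is small at \emph{every} assignment.

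\begin{lemma}\label{lem:smooth}
For every safe $\xi$ there is a function $H_1=\sum_\Gamma\psi_\Gamma$ on $[q]^U$ such that
\[
Z^\xi=\sum_{\sigma\text{ extending }\xi}\e^{H_0(\sigma)+H_1(\sigma)} .
\]
Each $\psi_\Gamma$ depends only on the colors of a set $V_\Gamma\subseteq U$, and
\[
\sum_{\Gamma:\,u\in V_\Gamma}|V_\Gamma|\,\|\psi_\Gamma\|_\infty\le\Delta^{-30}\qquad\text{for all }u\in U.
\]
Moreover $|H_1|\le n$, and $H_1$ can be evaluated to additive error $\eps$ in time $\mathrm{poly}(n/\eps)$.
\end{lemma}

\begin{proof}
Expectations in this proof refer to $\mu$ conditioned on $\xi$. Order $R$, and call a subset \emph{spread} if its pairwise distances exceed $4$. For spread $I$, let $I^+$ be the set of $w\in R\setminus I$ within distance $4$ of an earlier vertex of $I$. The sets whose greedy maximal spread subset is $I$ are exactly those between $I$ and $I\cup I^+$. Grouping the terms of the expanded product accordingly,
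\[
\prod_{v\in R}(1-\varphi_v)=\sum_{I\text{ spread}}\Phi_I,\qquad\Phi_I=\prod_{v\in I}(-\varphi_v)\prod_{w\in I^+}(1-\varphi_w).
\]

Join vertices of $R$ at distance at most $12$, and let the polymers be the nonempty connected spread sets. Then $\Phi_I$ is the product of $\Phi_\gamma$ over the components $\gamma$ of $I$. The factor $\Phi_\gamma$ depends only on the set $B_\gamma$ of vertices of $U$ within distance $5$ of $\gamma$. Define
\[
w_\sigma(\gamma)=\E[\Phi_\gamma\mid\sigma\text{ outside }B_\gamma].
\]
This depends only on colors within distance $7$ of $\gamma$, and can be computed in time $\e^{O(|\gamma|)}$.

For distinct components of $I$, the sets $B_\gamma$ have no common neighbor. They are therefore conditionally independent given the colors outside their union, and $\E\Phi_I=\E\prod_\gamma w_\sigma(\gamma)$. Summing over $I$ gives
\[
\E\prod_v(1-\varphi_v)=\E\,\Xi_\sigma,
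\]
where $\Xi_\sigma$ is the polymer partition function with weights $w_\sigma$.

The neighborhoods of the vertices of $\gamma$ are disjoint, so repeated use of Lemma~\ref{lem:rare} gives $|w_\sigma(\gamma)|\le p_0^{|\gamma|}$. A vertex is touched by at most $\Delta^{12}(\e\Delta^{12})^k$ polymers of size $k$. Thus Lemma~\ref{lem:KP} applies with $a=1$ and $b=50\log\Delta$, both to the weights $w_\sigma$ and to their majorants $p_0^{|\gamma|}$.

Take $H_1(\sigma)=\log\Xi_\sigma$, with $\psi_\Gamma$ the terms of the cluster expansion and $V_\Gamma$ the vertices of $U$ within distance $7$ of $\Gamma$. Then $|V_\Gamma|\le\Delta^7\|\Gamma\|$, and each $u$ is within distance $7$ of at most $\Delta^7$ vertices of $R$. So the sum in the statement is at most $\Delta^{14}\max_{k\ge1}k\Delta^{-50k}\le\Delta^{-30}$. The last two assertions follow directly from Lemma~\ref{lem:KP}.
\end{proof}

\subsection{Rapid mixing with a quadratic penalty}

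We use the following form of the discrete Bochner method of Boudou, Caputo, Dai Pra, and Posta \cite{BCDP}. See \cite{CL,Haqi} for recent applications of the method to colorings.

Let $\pi$ be a positive distribution on $[q]^U$. Write $p_u^\sigma$ for the law of the color of $u$ given $\sigma$ elsewhere. For $u\ne w$, condition on $\sigma$ outside $\{u,w\}$, and let $k^\sigma_{uw}(a,b)$ be the joint law of the two colors divided by the product of its marginals.

\begin{lemma}\label{lem:bochner}
Suppose that, for all $\sigma$ and all $x\in\mathbb R^{U\times[q]}$,
\begin{equation}\label{eq:bochner}
\sum_{u\ne w}\sum_{a,b}\big(k^\sigma_{uw}(a,b)-1\big)x_{ua}x_{wb}\le\frac14\sum_{u,a}\frac{x_{ua}^2}{p_u^\sigma(a)} .
\end{equation}
Then the Glauber dynamics for $\pi$ has spectral gap at least $1/(2|U|)$.
\end{lemma}

\begin{proof}
Given a function $f$, put $x_{ua}=p_u^\sigma(a)(f(\sigma^{u\to a})-f(\sigma))$ and $\mathcal L_uf=-\sum_ax_{ua}$. Each $\mathcal L_u$ is an orthogonal projection in $L^2(\pi)$, and $\E\sum_ax_{ua}^2/p_u^\sigma(a)=2\|\mathcal L_uf\|^2$.

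Condition on the colors outside $\{u,w\}$, and let $\pi_1,\pi_2$ be the two marginals. The conditional mean of $\sum_{a',b'}k(a',b')x_{ua'}x_{wb'}$ is
\[
\sum_{a,a',b,b'}\pi_1(a)\pi_1(a')\pi_2(b)\pi_2(b')\,k(a,b)k(a',b)k(a,b')k(a',b')\,(f_{a'b}-f_{ab})(f_{ab'}-f_{ab}).
\]
Averaging over the swaps $a\leftrightarrow a'$ and $b\leftrightarrow b'$ replaces the last two factors by $\frac14(f_{a'b'}-f_{a'b}-f_{ab'}+f_{ab})^2$. So this mean is nonnegative. With $\mathcal L=\sum_u\mathcal L_u$, we obtain
\[
\|\mathcal Lf\|^2\ge\sum_u\|\mathcal L_uf\|^2-\E\sum_{u\ne w}\sum_{a,b}\big(k^\sigma_{uw}(a,b)-1\big)x_{ua}x_{wb}\ge\tfrac12\langle f,\mathcal Lf\rangle .
\]
Hence the nonzero eigenvalues of $\mathcal L$ are at least $1/2$. Its kernel consists of the constants, and the Glauber dynamics is $I-\mathcal L/|U|$.
\end{proof}

Fix a safe $\xi$, and let $n_a(\sigma)$ be the number of vertices of $U$ with color $a$. Recoloring one vertex changes $H_0+H_1$ by at most $C$. So all single-site conditional probabilities under $\e^{H_0+H_1}$ are at most $C_3/q$, for some $C_3\geq1$. Let $\theta=C_4q/n$, with $C_4$ chosen below. For $y\in\mathbb Z^q$ with $\|y\|_\infty\le3C_3n/q$, define
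\[
H_y=H_0+H_1-\frac\theta2\sum_a(n_a-y_a)^2 .
\]

\begin{lemma}\label{lem:gap}
For each such $y$ and each $s\in[0,1]$, the distribution $\pi\propto\e^{sH_y}$ on $[q]^U$ satisfies \eqref{eq:bochner}.
\end{lemma}

\begin{proof}
Fix $\sigma$ and drop it from the notation. In $p_u(a)$, the penalty contributes a factor $\exp(-s\theta(n_a'-y_a))$, where $n'_a$ omits $u$ from the count. This factor is at most $C$ for every color. It is at least $1/C$ for the at least $q/2$ colors with $n_a'\le2n/q$. Thus $p_u(a)\le C/q$, and it suffices to bound the left side of \eqref{eq:bochner} by $C\rho q\|x\|^2$. We write $x_u\in\mathbb R^q$ for the block of $x$ at $u$, with $x_u=0$ for $u\notin U$.

\emph{Step 1: pair interactions.} For $\chi\in\{0,1\}^q$ with $m$ ones, let
\[
J(\chi)=\big(g(m)-2g(m-1)+g(m-2)\big)\chi\chi^\TT+\big(g(m-1)-g(m-2)\big)\operatorname{diag}(\chi).
\]
Let $\chi_v^{uw}$ indicate the colors missing from $N(v)\setminus\{u,w\}$. Regard $H_y$ as a function of the colors $a,b$ of $u,w$. Up to terms that depend on only one of them, it is the $(a,b)$ entry of
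\[
J_{uw}=\sum_{v\in N(u)\cap N(w)}J(\chi_v^{uw})-\theta I+J^1_{uw}.
\]
Here $J^1_{uw}$ comes from $H_1$. Its entries are bounded in absolute value by $\psi_{uw}=4\sum_{\Gamma:\,u,w\in V_\Gamma}\|\psi_\Gamma\|_\infty$, and $\sum_w\psi_{uw}\le4\Delta^{-30}$.

Let $\|\cdot\|_*$ be the largest absolute row or column sum, which bounds the operator norm. We have $\|J(\chi)\|_*\le C/q$. With $d_{uw}=|N(u)\cap N(w)|$, this and \eqref{eq:codeg} give, for large $n$,
\begin{equation}\label{eq:j}
\|J_{uw}\|_*\le j_{uw}:=Cd_{uw}/q+\theta+q\psi_{uw}\le C,\qquad\quad\sum_wj_{uw}^2\le C\rho^2q .
\end{equation}

\emph{Step 2: linearization.} We claim that
\begin{equation}\label{eq:lin}
\big\|k_{uw}-\one\one^\TT-s(I-\one p_u^\TT)J_{uw}(I-p_w\one^\TT)\big\|_{\mathrm{op}}\le Cj_{uw}^2 .
\end{equation}
Write $j=j_{uw}$ and $M(a,b)=\e^{sJ_{uw}(a,b)}-1$. Then $\|M\|_*\le Cj$ and $\|M-sJ_{uw}\|_*\le Cj^2$. The joint law of the two colors is proportional to $h(a)h'(b)(1+M(a,b))$ for some probability vectors $h,h'$. These are within constant factors of $p_u,p_w$, so their entries are at most $C/q$.

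Put $r=Mh'$, $r'=M^\TT h$ and $r_0=h^\TT Mh'$. All their entries have absolute value at most $Cj/q$, and
\[
k_{uw}(a,b)=\frac{(1+M(a,b))(1+r_0)}{(1+r(a))(1+r'(b))}.
\]
So $k_{uw}(a,b)-1$ differs from $M(a,b)-r(a)-r'(b)+r_0$ by at most $C(|M(a,b)|j/q+j^2/q^2)$. In other words, $k_{uw}-\one\one^\TT$ is within $Cj^2/q$ of $(I-\one h^\TT)M(I-h'\one^\TT)$ in the norm $\|\cdot\|_*$.

Finally, $p_u(a)=h(a)(1+M(a,\sigma_w))/(1+r'(\sigma_w))$ gives $\|p_u-h\|_1\le Cj/q$. Hence $\|\one(p_u-h)^\TT\|_{\mathrm{op}}\le Cj$, while $\|\one h^\TT\|_{\mathrm{op}}\le C$. The same bounds hold for $w$, and \eqref{eq:lin} follows.

By \eqref{eq:j}, the errors in \eqref{eq:lin} contribute at most $C\rho^2q\|x\|^2$ to the left side of \eqref{eq:bochner}. The maps $I-p_u\one^\TT$ have norm at most $C$. It therefore remains to prove that
\begin{equation}\label{eq:hess}
\sum_{u\ne w}x_u^\TT J_{uw}x_w\le C\rho q\|x\|^2\qquad\text{for all }x.
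\end{equation}

\emph{Step 3: the main term.} Let $\chi_v$ indicate the colors missing from all of $N(v)$, and first replace each $\chi_v^{uw}$ by $\chi_v$. By \eqref{eq:spec}, applied to each color,
\begin{align*}
\sum_v\sum_{u\ne w\in N(v)}x_u^\TT J(\chi_v)x_w
&\le\frac Cq\Big(\sum_v\Big\|\sum_{u\in N(v)}x_u\Big\|^2+\Delta\|x\|^2\Big)\\
&\le\frac{C_4q}n\Big\|\sum_ux_u\Big\|^2+C\rho^2q\|x\|^2 .
\end{align*}
This defines $C_4$, which depends only on $K_0$ and the bounds on $g$. The penalty contributes $-\theta\|\sum_ux_u\|^2+\theta\|x\|^2$ to \eqref{eq:hess}, so it cancels the first term. The matrices $J^1_{uw}$ contribute at most $4q\Delta^{-30}\|x\|^2$.

\emph{Step 4: the replacement error.} The vectors $\chi_v^{uw}$ and $\chi_v$ differ in at most two entries. By the bounds on $g$, the matrix $J(\chi_v^{uw})-J(\chi_v)$ is the sum of two parts: a matrix of operator norm at most $Cq^{-3/2}$, and $\operatorname{diag}(\chi_v^{uw}-\chi_v)$ times a scalar in $[0,C/q]$. Since $\sum_wd_{uw}\le\Delta^2$, the first parts contribute at most $C\sqrt q\,\|x\|^2$.

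For each color $a$ appearing on $N(v)$, choose a vertex $u(v,a)\in N(v)$ of that color. If $\chi_v^{uw}$ and $\chi_v$ differ at $a$, then $u(v,a)\in\{u,w\}$. By Cauchy--Schwarz, the second parts therefore contribute at most
\[
\frac Cq\sum_{v,a}|x_{u(v,a),a}|\sum_{w\in N(v)}|x_{wa}|\le\frac Cq\big(\Delta\|x\|^2\big)^{1/2}\big(\Delta^2\|x\|^2\big)^{1/2}\le C\sqrt q\,\|x\|^2 .
\]
As $\sqrt q\le C\rho q$, this proves \eqref{eq:hess}.
\end{proof}

\subsection{Counting and sampling}

\emph{Counting.} Let $Z_y=\sum_\sigma\e^{H_y(\sigma)}$ and $\Theta=\sum_{i\in\mathbb Z}\e^{-\theta i^2/2}$. By Lemma~\ref{lem:smooth}, the sum of $Z_y$ over all $y\in\mathbb Z^q$ is $\Theta^qZ^\xi$. More precisely, $Z_y/(\Theta^qZ^\xi)$ is the law of the vector $(n_a)$ under $\e^{H_0+H_1}$, plus independent discrete Gaussian noise. Each $n_a$ is stochastically dominated by $\mathrm{Bin}(n,C_3/q)$. Each noise coordinate exceeds $n/q$ in absolute value with probability $\e^{-\Omega(n)}$. Hence
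\[
Z^\xi=(1\pm\e^{-\Omega(n)})\,\Theta^{-q}\sum_{\|y\|_\infty\le3C_3n/q}Z_y .
\]

The sum has $O(n^q)$ terms. With $\pi_s\propto\e^{sH_y}$, each term can be written as
\[
Z_y=q^{|U|}\prod_{i=0}^{n-1}\E_{\pi_{i/n}}\big[\e^{H_y/n}\big].
\]
Since $|H_y|=O(n)$, the variable $\e^{H_y/n}$ is bounded above and below by positive constants, and every assignment has $\pi_s$-probability at least $\e^{-O(n)}$. By Lemmas~\ref{lem:bochner} and~\ref{lem:gap}, the Glauber dynamics for $\pi_s$ mixes in polynomial time. Running it for polynomially many steps requires $H_1$ only to inverse polynomial accuracy. Estimating each factor by a sample mean gives an $\fpras$ for $Z^\xi$.

\medskip
\emph{Sampling.} It suffices to sample from $\nu\propto\prod_vm_v$ on $[q]^L$, since $R$ can then be colored independently. We use the freezing method of Beck \cite{Beck}, in the manner of \cite{Moitra,JPV}.

Process the vertices of $L$ in order, maintaining a partial assignment $\xi$. Skip $u$ if some $v\in N(u)$ has $m_v(\xi)<2a_1q$. Otherwise every extension of $\xi$ to $u$ is safe, and we draw the color of $u$ from its conditional marginal, estimated by the $\fpras$. At the end, join skipped vertices that have a common neighbor. The conditional law factorizes over the components, and we sample each by enumeration. It remains to show that, in the exact process, all components have size $O(\log(n/\eps))$ with probability at least $1-\eps/2$; the algorithm gives up otherwise.

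View the exact process as exposing $\sigma\sim\nu$, and call $v\in R$ \emph{poor} if $m_v(\sigma)<2a_1q$. Every skipped vertex has a poor neighbor. So a component with at least $k\Delta^3$ vertices has at least $k\Delta^2$ poor neighbors, and these are connected by steps of length at most $4$. Greedily, we find among them a set $I$ of $k$ vertices with disjoint neighborhoods, connected by steps of length at most $6$. There are at most $n(\e\Delta^6)^k$ possible sets $I$.

We bound the probability of each by the usual local lemma induction. For $J\subseteq R$, put $Q(J)=\E_\mu\prod_{w\in J}(1-\varphi_w)$. We claim that $Q(J\cup\{v\})\ge(1-2p_0)Q(J)$ for $v\notin J$. Let $J'$ be $J$ without the at most $\Delta^2$ vertices within distance $2$ of $v$. By Lemma~\ref{lem:rare} and induction on $|J|$,
\[
Q(J)-Q(J\cup\{v\})\le p_0Q(J')\le p_0(1-2p_0)^{-\Delta^2}Q(J)\le2p_0Q(J),
\]
as claimed. Now let $R'$ be the set of vertices of $R$ at distance more than $2$ from $I$. Lemma~\ref{lem:rare} and the claim give
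\[
\nu(\text{every vertex of }I\text{ is poor})\le p_0^k\,Q(R')/Q(R)\le(2p_0)^k .
\]
So a component of size at least $k\Delta^3$ exists with probability at most $n(2\e\Delta^6p_0)^k\le n2^{-k}$. Taking $k=\lceil\log_2(2n/\eps)\rceil$ completes the proof of Lemma~\ref{lem:many}. \qed

\section{Hardness on weak expanders: Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

By \cite[Theorem 1]{GGHSV}, for each $q\ge3$ there is $c>0$ such that it is NP-hard to approximate $Z_H$ within a factor $\e^{cm}$ on $m$-vertex bipartite graphs $H$ of maximum degree at most $q+1$. We embed $H$ in a weak expander by links that transmit almost no information.

Take $H$ together with a copy in which the sides are exchanged. Each vertex $v$ of $H$ then has a left copy $v_L$ and a right copy $v_R$. Take also a cubic bipartite graph $F$ with spectral gap bounded away from zero and with between $\Delta m$ and $O(m)$ vertices per side. Add $\Delta-3$ perfect matchings to $F$, allowing parallel edges. For each $v$, choose $\Delta-\deg_H(v)\ge1$ of the added edges, using no edge twice. Replace each chosen edge $xy$, where $x$ is on the left, by $xv_R$ and $v_Ly$. This gives a $\Delta$-regular bipartite multigraph.

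Now replace each edge outside the two copies of $H$ by a chain of $\ell$ blocks. A block is $K_{\Delta,\Delta}$ minus an edge. Its two vertices of degree $\Delta-1$ are joined to the neighboring blocks or to the ends of the replaced edge, respecting the sides. The resulting graph $G$ is simple, bipartite and $\Delta$-regular.

Let $B$ be the $q\times q$ matrix counting the colorings of a block by the colors of its two special vertices. It is positive because $q\ge3$, and it is invariant under permutations of the colors. The matrix of a chain is $B^\ell(\one\one^\TT-I)^{\ell+1}$, so the ratio of any two of its entries tends to $1$ as $\ell\to\infty$. There are $O(m)$ chains. Hence, for a large constant $\ell$, the number $Z_G$ is within a factor $\e^{cm/2}$ of $Z_H^2$ times an easily computed quantity. An $\fpras$ for $Z_G$ would thus give $\mathrm{NP}=\mathrm{RP}$.

Finally, $G$ has bounded degree, every vertex of $G$ is within bounded distance of $V(F)$, and every edge of $F$ corresponds to a path of bounded length in $G$. For a function $f$ with mean $\bar f$ on $V(F)$, Cauchy--Schwarz along these paths and the spectral gap of $F$ give
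\[
\sum_{x\in V(G)}(f(x)-\bar f)^2\le O(1)\sum_{xy\in E(G)}(f(x)-f(y))^2 .
\]
So $G$ is a $\rho'$-expander for some $\rho'<1$ depending only on $q$ and $\Delta$. \qed

\begin{thebibliography}{99}\small
\bibitem{Beck} Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Structures \& Algorithms}, 1991.
\bibitem{BCDP} Boudou, Caputo, Dai Pra, and Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.}, 2006.
\bibitem{BDH} Brito, Dumitriu, and Harris. Spectral gap in random bipartite biregular graphs and applications. \emph{Combin. Probab. Comput.}, 2022.
\bibitem{CGSV} Chen, Galanis, \v{S}tefankovi\v{c}, and Vigoda. Sampling colorings and independent sets of random regular bipartite graphs in the non-uniqueness region. \emph{SODA}, 2022. arXiv:2105.01784.
\bibitem{CL} Chen and Liu. A spectral local-to-global principle for spin systems on graphs with girth at least five. arXiv:2608.25491.
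\bibitem{GGS} Galanis, Goldberg, and Stewart. Fast algorithms for general spin systems on bipartite expanders. \emph{ACM Trans. Comput. Theory}, 2021. arXiv:2004.13442.
\bibitem{GGHSV} Galanis, Guo, He, \v{S}tefankovi\v{c}, and Vigoda. NP-hardness for colorings and antiferromagnetic Potts models on bounded-degree bipartite graphs. arXiv:2612.22636.
\bibitem{Haqi} Haqi. Sampling line-graph colorings with constant extra colors. arXiv:2609.27440.
\bibitem{HPR} Helmuth, Perkins, and Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields}, 2020.
\bibitem{JPV} Jain, Pham, and Vuong. Towards the sampling Lov\'asz local lemma. \emph{FOCS}, 2021.
\bibitem{JKP} Jenssen, Keevash, and Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.}, 2020.
\bibitem{JPP} Jenssen, Perkins, and Potukuchi. Approximately counting independent sets in bipartite graphs via graph containers. \emph{Random Structures \& Algorithms}, 2023.
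\bibitem{Jerrum} Jerrum. A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. \emph{Random Structures \& Algorithms}, 1995.
\bibitem{KW} Kleitman and Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 1982.
\bibitem{KOT} Kocurek, Oveis Gharan, and Tjowasi. Sampling from the hardcore model on random regular bipartite graphs above the uniqueness threshold. arXiv:2604.21847.
\bibitem{KP} Koteck\'y and Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 1986.
\bibitem{LLWY} Li, Liu, Wang, and Yang. Counting anti-ferromagnetic Potts models on random regular bipartite graphs. arXiv:2606.21250, revised version.
\bibitem{LLLM} Liao, Lin, Lu, and Mao. Counting independent sets and colorings on random regular bipartite graphs. arXiv:1903.07531.
\bibitem{Moitra} Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM}, 2019.
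\bibitem{NP} Narang and Perkins. The hard-core model on bipartite spectral expanders: counting and sampling at all fugacities. arXiv:2608.03848.
\bibitem{Sap} Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskret. Analiz.}, 1987.
\end{thebibliography}

\end{document}
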